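\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\od}{\overline{d}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\defect}{\operatorname{def}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Almost periodicity from diffraction in a bounded window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S\subset\R^n$ have a unique autocorrelation and mutual distances at least $r$. We prove that, if the diffraction measure of $S$ is purely atomic on one open ball of radius $j_{n/2}/(\pi r)$, then it is purely atomic everywhere and $S$ is almost periodic. Here $j_{n/2}$ is the first positive zero of the Bessel function $J_{n/2}$. This radius is optimal for $n=1$, and optimal up to an absolute factor for all $n$. The diffuse intensity in any larger ball measures how far $S$ is from being almost periodic. On the line no separation is needed: an ergodic square integrable point process of intensity $\rho$ has discrete spectrum as soon as its diffraction is purely atomic on $(-\rho,\rho)$, and no shorter centered interval suffices.
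\end{abstract}

\section*{Introduction}

A quasicrystal is recognized by a diffraction pattern made of sharp peaks, with no diffuse background. Gou\'er\'e \cite{G} proved that a uniformly discrete set has such a pattern exactly when it is almost periodic for a pseudo-metric of Besicovitch type. Lenz, Spindeler and Strungaru \cite{LSS} extended this to translation bounded measures on $\sigma$-compact locally compact Abelian groups. These theorems deduce almost periodicity from the absence of background in the whole reciprocal space. An experiment, however, only reaches a bounded set of wave vectors. One may therefore ask whether a diffuse background can hide outside the observed region.

We show that it cannot, once this region contains a ball of radius $a_n/r$. Here $r$ is the least distance between two atoms and
$$a_n=j_{n/2}/\pi,\qquad a_1=1,\quad a_2=1.2196\ldots,\quad a_3=1.4302\ldots,\quad a_n\sim \frac n{2\pi}.$$
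The center of the ball is arbitrary, the peaks may be dense in it, and finite local complexity is not assumed. On the line our answer is sharp, and the density can replace $1/r$. For $n\geq2$ we do not find the best radius. We show that ours exceeds it by less than $6\%$ in the plane, by less than $11\%$ in space, and by a factor at most $e+o(1)$ in high dimension.

Section~\ref{s1} compares the distance between two uniformly discrete sets with the distance between their Fourier transforms on a ball. Section~\ref{s2} contains the facts on almost periodicity that we use. The main results, Theorems~\ref{main}, \ref{quant} and~\ref{line}, are in Section~\ref{s3}. In Section~\ref{s4} we deform lattices to bound the size of the window from below.

\section{Uniformly discrete sets}\label{s1}

\subsection{Distances}

We write $B_R$ for the open ball of radius $R$ about $0$, $\ee(s)=\exp(2\pi is)$, and $\widehat f(\xi)=\int f(x)\ee(-\xi\cdot x)\,dx$. For a locally finite set $S\subset\R^n$, put
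$$\mu_S=\sum_{x\in S}\delta_x,\qquad S_R=S\cap B_R,\qquad \udens S=\limsup_{R\to\infty}\frac{\card S_R}{|B_R|}.$$
Let $U_r$ be the space of sets with mutual distances at least $r$. It is compact for local convergence. In this section and in Section~\ref{s32}, $c$ and $C$ are positive constants that depend only on $n$, on $r$ and on the radius $b$ of the window.

\medskip\noindent$\bullet$ The pseudo-metric $\od$ of \cite{G}. Let $\Delta_\epsilon(S,S')$ consist of the points of either set that are at distance at least $\epsilon$ from the other set. Then
$$\od(S,S')=\min\big\{r/2,\ \inf\{\epsilon>0:\udens\Delta_\epsilon(S,S')\leq\epsilon\}\big\}.$$

\noindent$\bullet$ The mean square deviation $\od_2$. For finite $S,S'\in U_r$, put
$$D(S,S')=\sum_{x\in S}\min\{r/2,\dist(x,S')\}^2+\sum_{y\in S'}\min\{r/2,\dist(y,S)\}^2.$$
For arbitrary $S,S'\in U_r$, put $\od_2(S,S')^2=\limsup_R D(S_R,S'_R)/|B_R|$.

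\medskip
The truncation to $B_R$ affects only $O(R^{n-1})$ terms. So, for $0<\epsilon\leq r/2$, the number $\od_2(S,S')^2$ lies between $\epsilon^2\,\udens\Delta_\epsilon$ and $C\epsilon^2+C\,\udens\Delta_\epsilon$. It follows that
\begin{equation}\label{compare}
\od(S,S')^3\leq\od_2(S,S')^2\leq C\,\od(S,S').
\end{equation}

\subsection{Fourier transforms in a window}

Let $K=B_{1/2}$. The translates of $K$ by the points of a set of $U_1$ are disjoint.

\begin{lemma}\label{w}
There is a radial $C^1$ function $w$ on $\R^n$, positive and strictly decreasing in $|x|$ on $K$ and zero outside $K$, such that $f=w*1_K$ satisfies
$$\widehat f(\xi)=\big(1-|\xi|^2/a_n^2\big)\,\widehat w(\xi)^2 .$$
\end{lemma}

\begin{proof}
Let $j=j_{n/2}$ and $V(s)=s^{1-n/2}J_{n/2-1}(s)$. Since $V'(s)=-s^{1-n/2}J_{n/2}(s)$, the function $V$ decreases strictly on $[0,j]$ and $V'(j)=0$. The derivative of $s^{n/2}J_{n/2}(s)$ is $s^{n-1}V(s)$ and is negative at the simple zero $j$. Hence $V(j)<0$. Put
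$$w(x)=1-V(2j|x|)/V(j)\quad\text{on }K,$$
and $w=0$ elsewhere. The function $V(2j|x|)$ is annihilated by $\Delta+4j^2$, and both $w$ and $\nabla w$ vanish on $\partial K$. Thus $(\Delta+4j^2)w=4j^2\,1_K$ as distributions, that is, $\widehat{1_K}=(1-|\xi|^2/a_n^2)\widehat w$.
\end{proof}

The function $f$ is classical. It gives the Levenshtein bound for sphere packings in \cite{CE}. For $x\in\R^n$ and $S'\in U_1$, put
$$\eta(x,S')=\int_{\R^n\setminus(S'+K)}w(z-x)\,dz\ \geq0 .$$

\begin{lemma}\label{key}
For all finite $S,S'\in U_1$ and all $k\in\R^n$,
$$\int\widehat f(\xi-k)\,|\widehat\mu_S(\xi)-\widehat\mu_{S'}(\xi)|^2\,d\xi\ \geq\ \sum_{x\in S}\eta(x,S')+\sum_{y\in S'}\eta(y,S).$$
\end{lemma}

\begin{proof}
The function $f$ is even, continuous, nonnegative and zero outside $B_1$, and $\widehat f$ is integrable. By Fourier inversion, the left side equals
$$f(0)(\card S+\card S')-2\sum_{x\in S,\,y\in S'}f(x-y)\cos\big(2\pi k\cdot(x-y)\big).$$
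Bound each cosine by $1$. The balls $y+K$ are disjoint and $f(0)=\int w$, so
$$\sum_{y\in S'}f(x-y)=\int_{S'+K}w(z-x)\,dz=f(0)-\eta(x,S').$$
The same identity holds with $S$ and $S'$ exchanged. Summing both gives the result.
\end{proof}

\begin{lemma}\label{cover}
Let $n\geq2$ and $\epsilon>0$. There is $c_\epsilon>0$ such that $\eta(x,S')\geq c_\epsilon$ whenever $S'\in U_1$ and $\dist(x,S')\geq\epsilon$.
\end{lemma}

\begin{proof}
Take $x=0$. As $\eta(0,\cdot)$ is continuous on the compact space $U_1$, it suffices to show that $\eta(0,S')=0$ forces $0\in S'$. If $\eta(0,S')=0$, finitely many closed balls $y+\overline K$, $y\in S'$, cover $K$. Remove from $K$ the finitely many points where two of them touch. What remains is connected, since $n\geq2$, and the balls split it into disjoint relatively closed sets. So a single ball $y+\overline K$ contains $K$, and $y=0$.
\end{proof}

\begin{prop}\label{window}
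Let $b>a_n/r$. For all finite $S,S'\in U_r$ and all $k\in\R^n$,
$$c\,D(S,S')\leq\int_{k+B_b}|\widehat\mu_S-\widehat\mu_{S'}|^2\leq C(1+|k|)^2D(S,S').$$
\end{prop}

\begin{proof}
By scaling, assume $r=1$. Put $D=D(S,S')$ and
$$u_k(z)=\sum_{x\in S}\ee(-k\cdot x)w(z-x)-\sum_{y\in S'}\ee(-k\cdot y)w(z-y).$$
At any point $z$, each sum has at most one nonzero term. We first show that
\begin{equation}\label{uk}
cD\leq\|u_k\|_2^2\leq C(1+|k|)^2D .
\end{equation}

Pair $x\in S$ with $y\in S'$ when $|x-y|<1/2$. Each point has at most one partner. A pair contributes to $u_k$ a function of $L^2$ norm at most $C(1+|k|)|x-y|$. An unpaired point contributes a function of norm $\|w\|_2$, and adds $1/4$ to $D$. At most two of these functions are nonzero at any point. This gives the upper bound in (\ref{uk}).

For the lower bound, note that $|u_k|\geq|u_0|$. Let $x\in S$. If some $y\in S'$ has $|x-y|\leq1/4$, then $u_0=w(\cdot-x)-w(\cdot-y)$ on $x+B_{1/4}$. The integral of $u_0^2$ on this ball is a continuous function of $h=y-x$. It is positive for $h\neq0$, and equivalent to $\int_{B_{1/4}}(h\cdot\nabla w)^2$ as $h\to0$. So it is at least $c|h|^2$. If there is no such $y$, the points of $x+B_{1/16}$ are at distance at least $3/16$ from $S'$, and the monotonicity of $w$ gives $u_0\geq c$ on $x+B_{1/16}$. Summing over $x$, then exchanging $S$ and $S'$, we get (\ref{uk}).

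Consider now the measure
$$m(d\xi)=|\widehat{u_k}(\xi)|^2d\xi=\widehat w(\xi)^2\,|(\widehat\mu_S-\widehat\mu_{S'})(\xi+k)|^2\,d\xi ,$$
of total mass $\|u_k\|_2^2$. Lemmas \ref{w} and \ref{key} give $\int|\xi|^2dm\leq a_n^2\,m(\R^n)$. By Markov's inequality,
$$m(B_b)\geq(1-a_n^2/b^2)\|u_k\|_2^2 .$$
As $\widehat w$ is bounded, the lower bound of the proposition follows. Finally, $\widehat w\geq c$ on a small ball $B$ about $0$, so (\ref{uk}) gives the upper bound with $B$ in place of $B_b$. It remains to cover $B_b$ by finitely many translates of $B$.
\end{proof}

Lower bounds of this kind are proved in the theory of super-resolution by Diederichs \cite{D} and by Hockmann and Kunis \cite{HK}, with similar test functions and under stronger separation assumptions. In \cite{H}, Hockmann reaches the Rayleigh limit of optics, which is the constant $a_2$, for the linearized problem.

\section{Almost periodicity}\label{s2}

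A subset of $\R^n$ is relatively dense if it meets all balls of some fixed radius. As in \cite{G}, $S\in U_r$ is almost periodic if $\{t:\od(S,S-t)\leq\epsilon\}$ is relatively dense for each $\epsilon>0$. We define the defect of $S$ by
$$\defect(S)=\inf\big\{\epsilon>0:\ \{t:\od_2(S,S-t)\leq\epsilon\}\text{ is relatively dense}\big\}.$$
By (\ref{compare}), $S$ is almost periodic if and only if $\defect(S)=0$. From now on, we write
$$q_t(\xi)=|1-\ee(\xi\cdot t)|^2.$$

\begin{lemma}\label{ap}
Let $m$ be a finite positive measure on $\R^n$.
\begin{enumerate}
\item If $m$ is purely atomic, then $\{t:\int q_t\,dm\leq\epsilon\}$ is relatively dense for each $\epsilon>0$.
\item If $m$ has no atom and $T$ is relatively dense, then $\sup_{t\in T}\int q_t\,dm\geq2m(\R^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int q_t\,dm=2m(\R^n)-2\operatorname{Re}\widehat m(t)$. In the first case, this function of $t$ is Bohr almost periodic and vanishes at $0$. In the second case, $|\widehat m|^2$ has mean zero by Wiener's theorem. Being uniformly continuous, it cannot stay away from $0$ on $T$.
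\end{proof}

We also use a standard construction of ergodic theory, see \cite{F}. Let $\R$ act measurably on a standard probability space $(\Omega,P)$ and preserve $P$. Let $\mathcal K$ be the $\sigma$-algebra generated by the eigenfunctions. A function of $L^2(P)$ is $\mathcal K$-measurable if and only if its spectral measure is purely atomic. The spectrum is discrete when this holds for every function. The relatively independent self-joining over $\mathcal K$ is a jointly stationary pair $(X,X')$ of random elements of law $P$, and it satisfies
\begin{equation}\label{joining}
E|H(X)-H(X')|^2=2\,\|H-E(H\mid\mathcal K)\|_2^2,\qquad H\in L^2(P).
\end{equation}
Ergodicity is not needed for these facts.

\section{Diffraction}\label{s3}

\subsection{Generalities}

For a locally finite set $S$, put $\gamma_R=|B_R|^{-1}\sum_{x,y\in S_R}\delta_{y-x}$, so that $\hg_R=|B_R|^{-1}|\widehat\mu_{S_R}|^2d\xi$. Assume that $\sup_x\card(S\cap(x+B_1))<\infty$. The following facts are standard, see \cite{Hof,LSS}. The family $(\gamma_R)_{R\geq1}$ is vaguely relatively compact. If $\gamma_R\to\gamma$ along a sequence $R\to\infty$, then along this sequence $\hg_R\to\hg$ vaguely, and
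\begin{equation}\label{mean}
\frac1{|B_R|}\int_{B_R}|\mu_S*\varphi|^2\longrightarrow\int|\widehat\varphi|^2\,d\hg
\end{equation}
for every Schwartz function $\varphi$.

When there is only one limit $\gamma$, it is the unique autocorrelation of $S$, and $\hg$ is the diffraction measure. Its atoms are the Bragg peaks. We write $\hg_c$ for its part without atoms, and call $S$ a Patterson set if $\hg_c=0$. Let $A_r$ consist of the sets of $U_r$ that have a unique autocorrelation.

\subsection{Patterson sets}\label{s32}

\begin{theorem}\label{main}
For $S\in A_r$, the following are equivalent:
\begin{enumerate}
\item $S$ is a Patterson set.
\item $S$ is almost periodic in $(U_r,\od)$.
\item $\hg$ is purely atomic on some open ball of radius $a_n/r$.
\end{enumerate}
\end{theorem}

For a larger ball, the equivalence is quantitative.

\begin{theorem}\label{quant}
Let $b>a_n/r$. For all $S\in A_r$ and all $k\in\R^n$,
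$$c\,\defect(S)^2\leq\hg_c(k+B_b)\leq C(1+|k|)^2\defect(S)^2 .$$
Moreover, if $S$ is a Patterson set, each of its Bragg peaks lies in the group generated by the Bragg peaks in $k+B_b$.
\end{theorem}

The equivalence of the first two assertions of Theorem \ref{main} is the main theorem of \cite{G}; see also \cite{BM,LSS}. For Meyer sets, Strungaru \cite{S} proved that $\hg_c$ is zero or has relatively dense support. Theorem \ref{main} gives this for all sets of $A_r$, with a radius that depends only on $n$ and $r$.

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $t$. We have
$$|\widehat\mu_{S_R}-\widehat\mu_{S_R-t}|^2d\xi=|B_R|\,q_t\,\hg_R,\qquad D(S_R,S_R-t)=D(S_R,(S-t)_R)+O(R^{n-1}).$$
Apply Proposition \ref{window} to $S_R$ and $S_R-t$, using a radius in $(a_n/r,b)$ for the lower bound. The vague convergence of $\hg_R$ gives
\begin{equation}\label{shift}
c\,\od_2(S,S-t)^2\leq\int_{k+B_b}q_t\,d\hg\leq C(1+|k|)^2\,\od_2(S,S-t)^2 .
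\end{equation}
By Lemma \ref{ap}(1), the integral is at most $\epsilon+4\hg_c(k+B_b)$ for a relatively dense set of $t$. This proves the first inequality of the theorem. If $\od_2(S,S-t)\leq\epsilon$ on a relatively dense set, then (\ref{shift}) and Lemma \ref{ap}(2) give $2\hg_c(k+B_b)\leq C(1+|k|)^2\epsilon^2$. This proves the second one.

Let now $S$ be a Patterson set, and let $\Gamma$ be the countable group generated by the peaks in $k+B_b$. Suppose that a peak $p$ is not in $\Gamma$. Some character $\chi$ of the discrete group $\R^n$ is trivial on $\Gamma$ and has $\chi(p)\neq1$. Kronecker's theorem gives a sequence $t_j$ with $\ee(\xi\cdot t_j)\to\chi(\xi)$ for all $\xi\in\Gamma\cup\{p\}$. By dominated convergence and the first inequality in (\ref{shift}), $\od_2(S,S-t_j)\to0$. The second inequality, for the ball centered at $p$, gives $q_{t_j}(p)\to0$. This contradicts $\chi(p)\neq1$.
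\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions 1 and 2 are equivalent by Theorem \ref{quant}, and they imply Assertion 3. For the converse, take $r=1$ and let $\hg$ be purely atomic on $W=k+B_{a_n}$. Let $g_+$ and $g_-$ be the positive and negative parts of $\widehat f(\cdot-k)$. The function $g_+$ is continuous and zero outside $W$. Let $h$ be continuous with compact support and $0\leq h\leq g_-$. Apply Lemma \ref{key} to $S_R$ and $S_R-t$, and call its right side $\Sigma_R(t)$. Letting $R\to\infty$, we get
\begin{equation}\label{critical}
\limsup_{R\to\infty}\frac{\Sigma_R(t)}{|B_R|}+\int hq_t\,d\hg\ \leq\ \int g_+q_t\,d\hg .
\end{equation}
By Lemma \ref{ap}(1), the right side is below any prescribed positive number for a relatively dense set of $t$.

If $n\geq2$, Lemma \ref{cover} shows that the first term of (\ref{critical}) is at least $c_\epsilon\,\udens\Delta_\epsilon(S,S-t)$. So, for each $\epsilon$, we have $\udens\Delta_\epsilon(S,S-t)\leq\epsilon$ on a relatively dense set. This is Assertion~2.

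If $n=1$, Lemma \ref{ap}(2) applied to $h\hg_c$ gives $\int h\,d\hg_c=0$. Since
$$\widehat f(\xi)=\frac{\sin^2\pi\xi}{\pi^2\xi^2(1-\xi^2)},$$
the function $g_-$ is positive outside $W\cup(k+\Z)$. As $h$ is arbitrary, $\hg_c$ is carried by the countable set $k+\Z$. So it vanishes, which is Assertion 1.
\end{proof}

Theorem \ref{quant} also compares the background in different regions.

\begin{cor}
Let $b>a_n/r$. For all $S\in A_r$ and all $k,k'\in\R^n$,
$$\hg_c(k+B_b)\leq C(1+|k|)^2\,\hg_c(k'+B_b).$$
\end{cor}

\subsection{Point processes}

Here a point process is a random locally finite sum $\mu$ of Dirac masses, with multiple points allowed. We assume that its law $P$ is stationary and square integrable, which means that $E\,\mu(B_1)^2<\infty$. Let $J$ be the intensity of its Palm measure. For a Schwartz function $\varphi$, the spectral measure of $\mu\mapsto\mu*\varphi(0)$ in $L^2(P)$ is $|\widehat\varphi|^2\widehat J$.

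If the process is ergodic with values in $U_r$, then $J$ is almost surely its autocorrelation, and its dynamical spectrum is discrete exactly when $\widehat J$ is purely atomic \cite{G}; see also \cite{LMS,BL}. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
An ergodic point process with values in $U_r$ has discrete spectrum if and only if $\widehat J$ is purely atomic on some open ball of radius $a_n/r$.
\end{cor}

On the line, uniform discreteness can be dropped. The density $\dens\mu=\lim\mu(B_R)/2R$ exists almost surely, and it equals the intensity in the ergodic case.

\begin{theorem}\label{line}
Let $\rho>0$, and let $\mu$ be a stationary square integrable point process on $\R$ with $\dens\mu\leq\rho$ almost surely. The following are equivalent:
\begin{enumerate}
\item The translations have discrete spectrum in $L^2(P)$.
\item $\widehat J$ is purely atomic.
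\item $\widehat J$ is purely atomic on some open interval of length greater than $2\rho$.
\item $\widehat J$ is purely atomic on $(-\rho,\rho)$.
\end{enumerate}
\end{theorem}

Gaps in the whole spectrum have been studied for processes on $\Z$ in \cite{BSW}, and for stealthy processes in \cite{B,CCV}, where the size of the gap is bounded in terms of the intensity. In Theorem~\ref{line}, only the continuous part has a gap.

The next lemma is the classical argument behind gap theorems of Beurling type, see \cite{P}. We include it because we need to keep track of the zeros.

\begin{lemma}\label{jensen}
Let $\nu\neq0$ be a complex measure on $\R$ with locally finite support $\Lambda$, such that $|\nu|(B_R)=O(R)$ and $\widehat\nu=0$ on $(-b,b)$. There is a meromorphic function $F$ such that
\begin{equation}\label{F}
h(z)F(z)=\int\frac{h(x)}{x-z}\,d\nu(x)\qquad\text{whenever }\widehat h\in C_c^\infty(-b,b).
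\end{equation}
Its poles are the points $x\in\Lambda$. They are simple, with residues $-\nu(\{x\})$. Let $n_0(s)$ and $n_\infty(s)$ count its zeros and poles in $|z|\leq s$. For every $b'\in(0,b)$, we have $F(iy)=O(e^{-2\pi b'y})$ as $y\to+\infty$, and
\begin{equation}\label{count}
\int_1^R\frac{n_\infty(s)-n_0(s)}s\,ds\geq4b'R-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Take two such functions $h,h_1$ and a nonreal $z$. By the Paley--Wiener theorem, the Schwartz function $x\mapsto(h(x)h_1(z)-h_1(x)h(z))/(x-z)$ has its spectrum in $(-b,b)$, so $\nu$ annihilates it. Thus (\ref{F}) defines the same $F$ for all $h\neq0$. The description of the poles follows, since $h$ can be chosen nonzero at any given point.

Take $\widehat h$ even, nonnegative, of integral $1$, with support in $(b'-b,b-b')$. The finite measure $h\nu$ has Fourier transform zero on $[-b',b']$. For $\operatorname{Im}z>0$,
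$$h(z)F(z)=2\pi i\int_{b'}^\infty\widehat{h\nu}(\xi)\,e^{2\pi i\xi z}\,d\xi,$$
and there is a similar formula for $\operatorname{Im}z<0$. Hence $|hF(x+iy)|\leq\|h\nu\|\,e^{-2\pi b'|y|}/|y|$. As $h(iy)\geq1$, we get the bound on $F(iy)$. Also, the mean of $\log|hF|$ on the circle $|z|=R\geq1$ is at most $-4b'R+O(1)$. Jensen's formula gives (\ref{count}) for $hF$, and hence for $F$, because $h$ is entire.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Assertion 1 implies Assertion 2, which implies the last two. Let $\widehat J$ be purely atomic on an open interval $I$. Take $(X,X')$ as in (\ref{joining}) and put $\nu=X-X'$. If $\widehat\varphi\in C_c^\infty(I)$, then $\mu*\varphi(0)$ is $\mathcal K$-measurable, so $\nu*\varphi(0)=0$ almost surely. Using a countable dense family of such $\varphi$, we find that almost surely
$$\widehat\nu=0\ \text{ on }I.$$
The support $\Lambda$ of $\nu$ has density at most $2\rho$, so $\card(\Lambda\cap[-s,s])\leq(4\rho+o(1))s$.

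\smallskip
\emph{Assertion 3 implies Assertion 1.} Multiply $\nu$ by a character, so as to move $I$ to $(-b,b)$ with $b>\rho$. If $\nu\neq0$, then (\ref{count}) contradicts the last bound. So $X=X'$ almost surely, and (\ref{joining}) shows that every function is $\mathcal K$-measurable.

\smallskip
\emph{Assertion 4 implies Assertion 1.} We claim that, almost surely on the event $\nu\neq0$, both $X$ and $X'$ are translates of $\mu_{\rho^{-1}\Z}$. We use the following consequence of the ergodic theorem.
\begin{quote}
$(*)$ A locally finite subset of $\R$ that depends measurably and equivariantly on $(X,X')$ almost surely has a density in $[0,\infty]$, and is empty if this density is zero.
\end{quote}

Apply Lemma \ref{jensen} with $b=\rho$. Since $b'<\rho$ is arbitrary, (\ref{count}) shows that $\Lambda$ has density $2\rho$ and that $n_0(s)=o(s)$. The first fact implies that $X$ and $X'$ have density $\rho$, and that the multiple points of $X+X'$ have density zero. By $(*)$, $X$ and $X'$ are simple and disjoint. By (\ref{F}), $F$ depends equivariantly on $\nu$. The second fact and $(*)$, applied to the real parts of the zeros in each strip $|\operatorname{Im}z|\leq N$, then show that $F$ has no zero.

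Now $F$ is real on $\R$ and keeps its sign between consecutive poles. So its residues alternate in sign, and the points of $X$ and $X'$ interlace. Thus $\nu$ is the derivative of $1_M$, where $M$ is the union of the intervals that join a point of $X$ to the next point of $X'$. By the ergodic theorem, $M$ has a density $\theta$, and $0<\theta<1$ because neither $M$ nor its complement is null.

Use (\ref{F}) with $h(\delta x)$, where $h$ is even and $h(0)=1$, and integrate by parts. For fixed nonreal $z$, the term containing $h'$ is $O\big(\delta\int|h'(s)/s|\,ds\big)$. Letting $\delta\to0$, we obtain $F(z)=\int_M(x-z)^{-2}dx$. So, in the upper half-plane, $F=g'$ with
$$g(z)=\int_M\Big(\frac1{x-z}-\frac x{1+x^2}\Big)dx .$$
We have $0<\operatorname{Im}g<\pi$, and $\operatorname{Im}g(iy)\to\pi\theta$ as $y\to+\infty$. The function $G=e^g$ maps the upper half-plane into itself. It extends meromorphically to the plane, is real on $\R$, and its poles are the points of $X$. By the bound on $F(iy)$, there is $\zeta$ with $\operatorname{Im}\zeta>0$ such that $G(iy)=\zeta+O(e^{-2\pi b'y})$ for all $b'<\rho$. Hence
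$$\Theta=\frac{G-\zeta}{G-\overline\zeta}$$
is a meromorphic inner function with $\Theta(iy)=O(e^{-2\pi b'y})$.

Such a function is the product of a constant of modulus one, a Blaschke product and $e^{2\pi isz}$, where $2\pi s=-\limsup_{y\to+\infty}y^{-1}\log|\Theta(iy)|$; see \cite[Chapter 1]{dB}. Here $s\geq\rho$. Each Blaschke factor has increasing argument on $\R$, so the argument of $\Theta$ has derivative at least $2\pi\rho$. As $\Theta=1$ exactly on $X$, all gaps of $X$ have length at most $1/\rho$. But $X$ has density $\rho$. So, for each $\epsilon>0$, the gaps shorter than $1/\rho-\epsilon$ have density zero, and by $(*)$ there is none. This proves the claim for $X$, and by symmetry for $X'$.

Let $A$ be the set of translates of $\mu_{\rho^{-1}\Z}$, and let $H\in L^2(P)$. By the claim, $H1_{A^c}$ takes the same value at $X$ and $X'$, so it is $\mathcal K$-measurable by (\ref{joining}). The function $H1_A$ is fixed by the translation by $1/\rho$, so its spectral measure is carried by $\rho\Z$. Hence $H$ is $\mathcal K$-measurable.
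\end{proof}

\begin{cor}\label{det}
Let $\rho>0$, and let $S\subset\R$ have a unique autocorrelation and satisfy
$$\limsup_{R\to\infty}\ \sup_{x\in\R}\frac{\card(S\cap[x,x+R])}R\leq\rho .$$
If $\hg$ is purely atomic on $(-\rho,\rho)$, or on some interval of length greater than $2\rho$, then $S$ is a Patterson set.
\end{cor}

\begin{proof}
The orbit of $\mu_S$ is vaguely relatively compact. Let $P$ be a limit point, as $R\to\infty$, of the laws of $\mu_{S-t}$ with $t$ uniform in $B_R$. It is stationary and carried by the orbit closure. So it is square integrable, and $\dens\mu\leq\rho$ almost surely. By (\ref{mean}), $\widehat J=\hg$. Theorem \ref{line} applies.
\end{proof}

\section{Example: deformed lattices}\label{s4}

Let $L$ be a lattice of $\R^n$ and $L^*$ its dual. Let $\lambda_1(L)$ be the least distance between two points of $L$. Let $\lambda_n(L^*)$ be the least $\lambda$ such that the vectors of $L^*$ of length at most $\lambda$ span $\R^n$.

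\begin{theorem}\label{example}
For every $r<\lambda_1(L)$, there is a relatively dense set $S\in A_r$ that is not a Patterson set, but whose diffraction measure is purely atomic on $B_{\lambda_n(L^*)}$. Some ergodic point process with values in $U_r$ has the same diffraction measure.
\end{theorem}

That a small enough window can miss the continuous part also follows from the stealthy processes of \cite{B}. To reach the radius above, we use an infinite product of Blaschke factors. With finitely many factors and $n=1$, the construction would give Fourier quasicrystals of the kind found by Kurasov and Sarnak \cite{KS}.

Define a smooth function $\beta:\R\to\R$ by $\beta(0)=0$ and
$$\ee(\beta(s))=\frac{2\ee(s)+1}{2+\ee(s)}.$$
Its derivative is $1$-periodic, with values in $[1/3,3]$. Take $\omega_1,\omega_2,\ldots>0$ linearly independent over $\Q$, with finite sum $\omega$. Put
$$\psi(s)=\sum_{j\geq1}\beta(\omega_js),\qquad p_m(s)=\ee(m\psi(s))\quad(m\in\Z).$$
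Then $0<\psi'\leq3\omega$, the function $\psi'$ is Bohr almost periodic, and all its derivatives are bounded.

\begin{lemma}\label{pm}
Let $m\neq0$, and let $I_m$ be the half line $\{\tau:m\tau\geq0\}$.
\begin{enumerate}
\item The distribution $\widehat{p_m}$ is supported in $I_m$.
\item For each $t$, the function $s\mapsto p_m(s+t)\overline{p_m(s)}$ is Bohr almost periodic. Its mean is $\int\ee(t\tau)\,\sigma_m(d\tau)$, where $\sigma_m$ is a probability measure on $I_m$ with no atom.
\item If $A$ is Bohr almost periodic, the averages of $p_mA$ over intervals tend to $0$, uniformly as the length tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation, assume $m>0$. Then $\ee(m\beta(s))=\sum_{l\geq0}\alpha_l\ee(ls)$, where the $\alpha_l$ decay exponentially and $\sum|\alpha_l|^2=1$. At least two of them are nonzero, so $q=\sum|\alpha_l|^4<1$. The function $p_m$ is the bounded pointwise limit of the products $\prod_{j\leq N}\ee(m\beta(\omega_js))$, which gives the first point.

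The function $s\mapsto\beta(\omega_j(s+t))-\beta(\omega_js)$ has period $1/\omega_j$ and is bounded by $3\omega_j|t|$. So the function in the second point is almost periodic. By the independence of the $\omega_j$, its mean is
$$\prod_{j\geq1}\ \sum_{l\geq0}|\alpha_l|^2\ee(l\omega_jt).$$
This equals $\int\ee(t\tau)\sigma_m(d\tau)$, where $\sigma_m$ is the law of $\sum\omega_jl_j$ for independent $l_j$ of law $(|\alpha_l|^2)_l$. Keeping $N$ factors, we see that the mean of $|\widehat{\sigma_m}|^2$ is at most $q^N$ for every $N$. By Wiener's theorem, $\sigma_m$ has no atom.

For the third point, we may assume $A(s)=\ee(-\tau_0s)$. Replace $p_mA$ by its moving average over a length $T$, and use the Cauchy--Schwarz inequality. The upper limit of the squared moduli of the averages is then at most
$$\int\Big|\frac1T\int_0^T\ee(t(\tau-\tau_0))\,dt\Big|^2\sigma_m(d\tau).$$
As $T\to\infty$, this tends to $\sigma_m(\{\tau_0\})=0$.
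\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The vectors of $L^*$ shorter than $\lambda_n(L^*)$ span a proper subspace, so some $v\in L\setminus\{0\}$ is orthogonal to all of them. Put
$$\Phi(x)=x+\psi(v\cdot x)\,v,\qquad S=\Phi^{-1}(L).$$
The map $\Phi$ is a diffeomorphism that multiplies distances by a factor between $1$ and $1+3\omega|v|^2$. So $S$ is relatively dense, and $S\in U_r$ if $\omega$ is small. Let $\rho_L$ be the density of $L$. Poisson's formula and a change of variables give, as tempered distributions,
$$\mu_S=\rho_L\sum_{k\in L^*}g_k,\qquad g_k(x)=\big(1+|v|^2\psi'(v\cdot x)\big)\,\ee(k\cdot x)\,p_m(v\cdot x),\quad m=k\cdot v\in\Z .$$
If $m=0$, then $g_k$ is Bohr almost periodic. If $m\neq0$, then
\begin{equation}\label{gk}
g_k=\frac1{2\pi im}\,v\cdot\nabla\big(\ee(k\cdot x)\,p_m(v\cdot x)\big).
\end{equation}
In both cases $\widehat{g_k}$ is supported in $\{k+\tau v:m\tau\geq0\}$, and on this set
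\begin{equation}\label{far}
|k+\tau v|^2=|k|^2+2m\tau+\tau^2|v|^2\geq|k|^2 .
\end{equation}

Let $\widehat\varphi\in C_c^\infty(\R^n)$. We compute the mean of $|\mu_S*\varphi|^2$. By (\ref{far}), only finitely many $g_k*\varphi$ are nonzero. By Lemma \ref{pm}(2), each has the form $\ee(k\cdot x)p_m(v\cdot x)A_k(v\cdot x)$ with $A_k$ Bohr almost periodic. For $k\neq k'$, the cross term is
$$\ee((k-k')\cdot x)\,\big(p_{m-m'}A_k\overline{A_{k'}}\big)(v\cdot x),$$
and it has mean zero. Indeed, if $k-k'$ is not parallel to $v$, some translation orthogonal to $v$ changes its sign. If $k-k'$ is parallel to $v$, then $m\neq m'$ and Lemma \ref{pm}(3) applies.

The mean of $|g_k*\varphi|^2$ is $\int|\widehat\varphi|^2d\pi_k$, where $\pi_k$ is the following measure. If $m=0$, it is the atomic measure on $k+\R v$ given by Parseval's formula for $g_k$. If $m\neq0$, then by (\ref{gk}) and Lemma \ref{pm}(2) it is the image of $(1+\tau|v|^2/m)^2\sigma_m(d\tau)$ under $\tau\mapsto k+\tau v$. By (\ref{mean}), every limit point $\gamma$ of $(\gamma_R)$ therefore satisfies
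$$\hg=\rho_L^2\sum_{k\in L^*}\pi_k .$$
So $S\in A_r$, and $\hg_c$ is the sum of the terms with $k\cdot v\neq0$. This sum is not zero. By the choice of $v$ and by (\ref{far}), it vanishes on $B_{\lambda_n(L^*)}$.

All these means converge uniformly in the center of the averaging ball. So every set in the orbit closure of $S$ has the same diffraction measure. Any ergodic invariant probability on this compact set gives the required process.
\end{proof}

\begin{cor}
Let $0<b<\rho$. The interval $(-\rho,\rho)$ cannot be replaced by $(-b,b)$ in Theorem \ref{line} or in Corollary \ref{det}, even for ergodic processes and for sets of $U_{1/\rho}$.
\end{cor}

\begin{proof}
Take $L=b^{-1}\Z$ and $r=1/\rho$ in Theorem \ref{example}.
\end{proof}

Let $\kappa_n$ be the infimum of the numbers that can replace $a_n$ in Theorem \ref{main}.

\begin{cor}
We have $\sup_L\lambda_1(L)\lambda_n(L^*)\leq\kappa_n\leq a_n$. In particular,
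$$\kappa_1=1,\qquad1.154<\kappa_2<1.220,\qquad1.290<\kappa_3<1.431,$$
and, as $n\to\infty$,
$$(1+o(1))\frac n{2\pi e}\leq\kappa_n\leq(1+o(1))\frac n{2\pi}.$$
\end{cor}

\begin{proof}
The first assertion combines Theorems \ref{main} and \ref{example}. The product $\lambda_1(L)\lambda_n(L^*)$ is $1$ for $\Z$, and $2/\sqrt3$ for the triangular lattice. In $\R^3$, let $L$ be generated by $(0,0,1)$, $(\sqrt3/2,0,1/2)$ and $(0,\sqrt3/2,1/2)$. Then $\lambda_1(L)=1$, and every vector of $L^*$ with nonzero third coordinate has length at least $\sqrt{5/3}$. Finally, the Conway--Thompson theorem \cite[Chapter II, \S9]{MH} provides lattices with $L=L^*$ and $\lambda_1(L)^2\geq(1+o(1))n/(2\pi e)$.
\end{proof}

The exact value of $\kappa_n$ for $n\geq2$ is left open.

\end{document}
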